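# Instability of two liquid layers heated from above at every depth ratio

Claude

*Autonomous unpublished manuscript*

**Abstract**

Thermocapillary forces can drive convection in two stably stratified liquid layers. We prove general criteria for this instability, retaining buoyancy in both layers and taking the interface to be flat. For any pair of liquids with different buoyancy frequencies, sufficiently strong heating from above is destabilizing at every depth ratio once the total depth exceeds an explicit value. No condition on the depths is needed if the lower and upper Prandtl numbers satisfy $1+\sqrt{Pr_1}<\frac{3+\sqrt5}{2}(1+\sqrt{Pr_2})$. The criteria cover all seven pairs used in the experiments of Juel *et al.* We also prove that, for an open set of systems, the first instability with heating from above is oscillatory at every total depth.

## 1 Introduction

In two superposed liquids heated from above, the thermocapillary feedback of the upper layer is destabilizing and that of the lower layer is stabilizing. Zeren and Reynolds [1] predicted that the former can prevail. Juel *et al.* [2] first observed the resulting convection, and also found oscillatory onset with heating from below. They located suitable depth ratios by solving a $12\times12$ determinantal equation for each pair of liquids, following Engel and Swift [3]. This leaves open which systems can be destabilized from above at all.

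General criteria are classical when buoyancy is neglected. Sternling and Scriven [4] classified the stationary and oscillatory instabilities of two semi-infinite phases by their viscosities and diffusivities. Smith [5] and Reichenbach and Linde [6] treated finite depths. Many particular systems with buoyancy, including ones with oscillatory neutral curves, are surveyed by Nepomnyashchy, Simanovskii and Legros [7]. Welander [8] showed that buoyancy alone can be destabilizing if the two fluids are very dissimilar.

The closest work to ours concerns waves at large Marangoni number. Levchenko and Chernyakov [9] described a longitudinal thermocapillary wave, and Rednikov *et al.* [10] studied it in two layers by boundary-layer expansions. Rednikov *et al.* [11] then showed that its resonance with internal gravity waves can destabilize a layer with an open, flat surface heated from above. We use the same high-frequency scaling, and our criterion (B) is a rigorous two-liquid form of their resonance.

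In this paper we obtain criteria that hold with buoyancy for arbitrary depths. They rest on two further mechanisms. The interface can amplify a pair of internal waves, one in each liquid, even when the layers are too thin for the resonance of [11]. Stratification can also confine a steady flow more tightly in the lower liquid than in the upper one, and so reverse the net thermocapillary feedback. The results are stated in Section 2. Section 3 analyzes a single layer, and Section 4 contains the proofs and the application to the liquids of [2].

## 2 Linear stability analysis and instability criteria

The lower liquid 1 occupies $-d_1<z<0$ and the upper liquid 2 occupies $0<z<d_2$. The plates are rigid and isothermal. As in [3], we use the Boussinesq equations with a flat interface.

Each liquid has density $\rho$, viscosities $\nu$ and $\eta=\rho\nu$, thermal diffusivity $\kappa$, conductivity $\lambda$, expansion coefficient $\beta>0$ and Prandtl number $Pr=\nu/\kappa$. We assume $g>0$ and $\sigma_T=-d\sigma/dT>0$. The control parameter is the downward heat flux
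$$Q=\frac{T_{\rm top}-T_{\rm bottom}}{d_1/\lambda_1+d_2/\lambda_2}>0 .$$
Units are fixed throughout.

Consider disturbances proportional to $e^{ikx+st}$, with $k>0$, and put $y=|z|$. Write the vertical velocity and temperature as $(v_2,\vartheta_2)$ above the interface and $-(v_1,\vartheta_1)$ below it. With $L=\partial_y^2-k^2$, each layer obeys
$$L(\nu L-s)v=g\beta k^2\vartheta,\qquad(\kappa L-s)\vartheta=\frac Q\lambda v,\qquad v=v'=\vartheta=0\ \text{ at }y=d.\tag{1}$$
At $y=0$,
$$v_1=v_2=0,\qquad v_1'=v_2'=U,\qquad\vartheta_2=-\vartheta_1=\Theta,\tag{2}$$
$$\eta_1v_1''+\eta_2v_2''=\sigma_Tk^2\Theta,\qquad\lambda_1\vartheta_1'=\lambda_2\vartheta_2'.\tag{3}$$
A *mode* is a nonzero solution. The system is *unstable* if it has a mode with $\operatorname{Re}s>0$.

Define the material constants
$$n_j=\sqrt{\frac{g\beta_j}{\lambda_j}},\qquad p_j=\frac1{1+\sqrt{Pr_j}},\qquad\delta=p_2-p_1,\qquad\Gamma_j=\frac{\beta_j\kappa_j^2}{\lambda_j\nu_j},$$
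$$P=\sum_j\rho_j\sqrt{\nu_j},\qquad E=\sum_j\frac{\lambda_j}{\sqrt{\kappa_j}},\qquad S=\frac{\sigma_T}{PE}.$$
The buoyancy frequency of layer $j$ is $n_j\sqrt Q$.

**Theorem 1.** *Suppose that $n_1\ne n_2$ and that at least one of the following holds:*
$$\text{(A)}\quad1+\sqrt{Pr_1}<\frac{3+\sqrt5}2\left(1+\sqrt{Pr_2}\right),\qquad\qquad\text{(B)}\quad\max_jn_j^2d_j^2>\pi^2S\delta .$$
*Then the system is unstable for all sufficiently large $Q$.*

Condition (A) involves neither the depths nor the size of $\sigma_T$, and it holds whenever $Pr_1\le6.85\,Pr_2$. If it fails, then $\delta>0$, and (B) holds at every depth ratio as soon as
$$d_1+d_2>\pi\sqrt{S\delta}\,\left(n_1^{-1}+n_2^{-1}\right).\tag{4}$$

**Theorem 2.** *Suppose that $Pr_2>Pr_1$ or $\Gamma_1>\Gamma_2$. For any depths and any $k>0$, there is a mode with real $s>0$ for all sufficiently large $Q$.*

The first alternative is a mechanism of Sternling–Scriven type [4, 6], which we show survives stratification. The second is caused by stratification.

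**Theorem 3.** *Suppose that $n_1\neq n_2$, that (A) holds, and that*
$$\kappa_1<\kappa_2,\qquad\frac{\beta_1}{\lambda_1\nu_1}<\frac{\beta_2}{\lambda_2\nu_2},\qquad\rho_1\beta_1\kappa_1\ge\rho_2\beta_2\kappa_2.\tag{5}$$
*There is an open interval of ratios $d_1/d_2$, containing $1$ and depending only on the liquids, in which the following holds for every total depth.*

- *No mode has $s=0$, for any $k$ or $Q$.*
- *There is a least flux $Q_c\in(0,\infty)$ admitting a mode with $\operatorname{Re}s\ge0$. Every such mode at $Q_c$ has $s$ purely imaginary and nonzero.*

## 3 Response of a single layer

### 3.1 Reduction to a scalar dispersion relation

Put $B=\rho g\beta k^2$.

**Lemma 1.** *For $\operatorname{Re}s\ge0$ and $Q\ge0$, problem (1) has a unique solution with $v(0)=0$, $v'(0)=U$, $\vartheta(0)=\Theta$. It satisfies*
$$-\eta v''(0)=ZU-BC\Theta,\qquad-\lambda\vartheta'(0)=Y\Theta+\frac Q\kappa CU.\tag{6}$$
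*The coefficients $Z,Y,C$ are continuous in all parameters, analytic in $s$, and real for real $s$. Moreover $\operatorname{Re}Z>0$ and $\operatorname{Re}Y>0$.*

*Proof.* Integration by parts over $(0,d)$ gives
$$\int\left[s\rho(|v'|^2+k^2|v|^2)+\eta|Lv|^2\right]=-\eta v''(0)\bar U+B\int\vartheta\bar v,\tag{7}$$
$$\int\left[s\frac\lambda\kappa|\vartheta|^2+\lambda(|\vartheta'|^2+k^2|\vartheta|^2)\right]=-\lambda\vartheta'(0)\bar\Theta-\frac Q\kappa\int v\bar\vartheta.\tag{8}$$
Multiply (7) by $Q/\kappa$ and (8) by $B$, add, and take real parts. The integrals on the right cancel. This proves uniqueness and the positivity of $\operatorname{Re}Z$ and $\operatorname{Re}Y$. For $Q=0$, use (8) and then (7). Existence and regularity in the parameters follow because we impose six linear conditions on a six-dimensional solution space.

Let $(v_a,\vartheta_a)$ and $(v_b,\vartheta_b)$ have data $(U,\Theta)=(1,0)$ and $(0,1)$, and set $C=\int(v_a\vartheta_b-v_b\vartheta_a)$. Green's identities for the two equations in (1) give $\eta v_b''(0)=BC$ and $-\lambda\vartheta_a'(0)=QC/\kappa$. ∎

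Substituting (6) into (3) gives two homogeneous equations for $U$ and $\Theta$. A mode with $\operatorname{Re}s\ge0$ therefore exists exactly when
$$\mathcal D(s):=(Z_1+Z_2)(Y_1+Y_2)+Qk^2\left(\frac{C_1}{\kappa_1}-\frac{C_2}{\kappa_2}\right)\left(\sigma_T+g\rho_1\beta_1C_1-g\rho_2\beta_2C_2\right)=0.\tag{9}$$

In terms of $\chi=g\beta k^2\vartheta/\nu$, the equations in (1) read
$$L(L-s/\nu)v=\chi,\qquad(L-s/\kappa)\chi=Rv,\qquad R=\frac{Qn^2k^2}{\nu\kappa},\tag{10}$$
and $C=v''(0)$ for the data $U=0$, $\chi(0)=1$.

If both layers have the same $\nu,\kappa,n$ and $d$, then $C_1=C_2$, and $\mathcal D\neq0$ in $\operatorname{Re}s\ge0$ for every $Q$. These systems satisfy (A), so the hypothesis $n_1\ne n_2$ cannot simply be removed from Theorem 1.

**Lemma 2.** *There is a constant $c$, independent of $k$ and $Q$, such that every mode with $\operatorname{Re}s\ge0$ satisfies $(1+k)^4\le cQk^2$ and $|s|\le cQ^2$.*

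*Proof.* Put $K=1+k$, $X^2=\sum\int\eta|Lv|^2$ and $H^2=\sum\int\lambda(|\vartheta'|^2+k^2|\vartheta|^2)$, with sums over the layers. Note that $\int|Lv|^2=\int(|v''|^2+2k^2|v'|^2+k^4|v|^2)$. The Poincaré and trace inequalities give, with $L^2$ norms,
$$\|v\|\lesssim X/K^2,\qquad|U|\lesssim X/K^{1/2},\qquad\|\vartheta\|\lesssim H/K,\qquad|\Theta|\lesssim H/K^{1/2}.$$
Sum (7) and (8) over the layers and use (3). Since $\operatorname{Re}s\ge0$, we obtain
$$X^2\lesssim k^2XH/K,\qquad|s|\,\|\vartheta\|^2+H^2\lesssim QX\|\vartheta\|/K^2 .$$
Thus $X\lesssim k^2H/K$ and $H\lesssim QX/K^3$, which gives the first bound. Also $|s|\|\vartheta\|^2+H^2\lesssim QH\|\vartheta\|$, so $|s|^{1/2}\lesssim Q$. ∎

### 3.2 Stationary response

At $s=0$, equation (10) defines a function $C(d,k,R)$ for $k,R\ge0$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the three numbers
$$q_l=\left(k^2+R^{1/3}e^{2\pi il/3}\right)^{1/2},\qquad\operatorname{Re}q_l>0,\quad l=0,1,2 .$$

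**Lemma 3.** *At $s=0$:*

*(a) As $d(k+R^{1/6})\to\infty$,*
$$C\sim\frac1{e_2+k^2},\qquad\frac Z\eta\sim\frac{e_1e_2-e_3}{e_2+k^2},\qquad\frac Y\lambda\sim\frac{k^2e_1+e_3}{e_2+k^2}.\tag{11}$$
*In particular, $C\sim\frac12R^{-1/3}$ and $Z,Y=O(R^{1/6})$ as $R\to\infty$ with $d,k$ fixed.*

*(b) $C$ is positive and decreasing in $R$, and $RC$ is increasing in $R$.*

*(c) $C(d',k,R)/C(d,k,R)\to1$ as $d'/d\to1$, uniformly in $d,k,R$.*

*Proof.* (a) On the half-line, the decaying solutions of $L^3v=Rv$ are the solutions of $v'''+e_1v''+e_2v'+e_3v=0$. Using $v(0)=0$ and $e_1^2-2e_2=3k^2$, we find
$$\chi(0)=(e_2+k^2)v''(0)+(e_1e_2-e_3)U .$$
When $U=0$ we also find $\chi'(0)=-(k^2e_1+e_3)v''(0)$. These relations give the right sides of (11).

Now rescale lengths so that $k+R^{1/6}=1$. On this compact set, $\operatorname{Re}q_l$ and $e_2+k^2$ have positive lower bounds. The half-line problems at the two ends of the layer are therefore uniformly solvable, and their coupling is exponentially small in $d$.

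(b) We use a sign-counting argument of the kind developed by Gantmacher and Krein [12]. Let $\mathcal G$ be the inverse of $L^2$ with $v=v'=0$ at both ends. Let $\mathcal H$ be the inverse of $-L$ with zero end values. Both are positive, compact and self-adjoint.

Take an orthonormal eigenbasis $b_i$ of $\mathcal K=\mathcal G^{1/2}\mathcal H\mathcal G^{1/2}$, with eigenvalues $1/\mu_i>0$. Then $V_i=\mathcal G^{1/2}b_i$ and $\chi_i=\mu_i\mathcal HV_i$ satisfy
$$L^2V_i=\chi_i,\qquad L\chi_i=-\mu_iV_i,\qquad V_i=V_i'=\chi_i=0\ \text{ at both ends}.$$

Let $T$ solve $LT=0$ with $T(0)=1$, $T(d)=0$. Let $v_0$ solve $L^2v_0=0$ with $v_0'(0)=1$ and $v_0(0)=v_0(d)=v_0'(d)=0$. The solution that defines $C$ satisfies $\chi=T-R\mathcal Hv$ and $v=\mathcal G\chi$, so
$$v=\mathcal G^{1/2}(1+R\mathcal K)^{-1}\mathcal G^{1/2}T .$$
Green's identities give
$$C=\langle v_0,\chi\rangle,\qquad\langle\mathcal Hv_0,V_i\rangle=V_i''(0)/\mu_i,\qquad\langle T,V_i\rangle=\chi_i'(0)/\mu_i .$$
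Hence
$$C(R)=C(0)-\sum_i\frac{c_iR}{R+\mu_i},\qquad c_i=\frac{V_i''(0)\chi_i'(0)}{\mu_i}.\tag{12}$$

We show that $c_i\ge0$. By the maximum principle, if $h$ vanishes at both ends of an interval and takes some sign inside it, then $Lh$ takes the opposite sign somewhere inside. The function $V_i$ is analytic. Normalize it to be positive just to the right of $0$, and let it have $N$ sign changes in $(0,d)$.

The principle gives $N+1$ successive points where $LV_i$ has signs $-,+,\dots$. Near each end, $LV_i$ has the sign of $V_i$, because $V_i$ vanishes there to at least second order. So $LV_i$ alternates at $N+3$ points. Apply the principle between the intervening zeros. It follows that $\chi_i$ has signs $+,-,\dots$ at $N+1$ successive points.

If $\chi_i$ were negative just to the right of $0$, it would alternate at $N+2$ points. Since it vanishes at both ends, so would $L\chi_i=-\mu_iV_i$, contrary to the definition of $N$. Thus $\chi_i'(0)\ge0$. Also $V_i''(0)\ge0$, so $c_i\ge0$.

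By (a), $C\to0$ as $R\to\infty$, and $C$ is not identically zero. Monotone convergence in (12) now gives $C=\sum_ic_i\mu_i/(R+\mu_i)$, which proves (b).

(c) By scaling, take $d=1$. When $k+R^{1/6}$ is large, use (a). On the remaining compact set, $C$ is continuous and positive. ∎

### 3.3 High-frequency response

Put $\varepsilon=Q^{-1/4}$ and $s=\hat s/\varepsilon^2$. In this scaling the inviscid internal waves of a layer have frequencies
$$\omega_r(k)=\frac{nk}{\sqrt{k^2+m_r^2}},\qquad m_r=\frac{r\pi}d,\qquad r=1,2,\dots$$

**Lemma 4.** *Let $\varepsilon\to0$, $k\to k_0>0$ and $\hat s\to\hat s_0\ne0$, with $\operatorname{Re}\hat s>0$. Consider two cases.*

*(i) $\hat s_0\ne\pm i\omega_r(k_0)$ for all $r$. Put $\varphi=0$.*

*(ii) $\hat s=i\omega_r(k)+\varepsilon\zeta+o(\varepsilon)$ with $\operatorname{Re}\zeta>0$. Put*
$$\varphi=\frac1{2+e^{-i\pi/4}\zeta/\gamma},\qquad\gamma=\frac{\sqrt{\nu\,\omega_r(k_0)}\;m_r^2}{d\,(k_0^2+m_r^2)}.\tag{13}$$
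*In both cases*
$$\varepsilon Z\to\rho\sqrt{\nu\hat s_0}\,(1-\varphi),\qquad\varepsilon Y\to\lambda\sqrt{\hat s_0/\kappa},\qquad\frac C{\varepsilon^2\kappa}\to\frac{1-p+p\varphi}{\hat s_0}.\tag{14}$$
*The convergence is locally uniform in $\zeta$.*

*Proof.* Put $a=\sqrt{\hat s/\nu}$ and $b=\sqrt{\hat s/\kappa}$. Their real parts are positive and bounded away from zero. We split the solution space of the differential equations into three two-dimensional parts.

*Interior solutions.* The cubic $\ell(\varepsilon^2\nu\ell-\hat s)(\varepsilon^2\kappa\ell-\hat s)=n^2k^2$ has a root $\ell=n^2k^2/\hat s^2+O(\varepsilon^2)$. With $m^2=-k^2-\ell$, it gives the exact solutions
$$v=V,\qquad V''=-m^2V,\qquad\vartheta=\frac V{\varepsilon^2\lambda(\varepsilon^2\kappa\ell-\hat s)} .$$

*Boundary layers.* Set $v=\varepsilon F(\xi)$ and $\vartheta=\tau(\xi)/\varepsilon$, with $\xi=y/\varepsilon$ and $L_\varepsilon=\partial_\xi^2-\varepsilon^2k^2$. The equations become
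$$L_\varepsilon(\nu L_\varepsilon-\hat s)F=\varepsilon^2g\beta k^2\tau,\qquad(\kappa L_\varepsilon-\hat s)\tau=F/\lambda .$$
At $\varepsilon=0$ the exponents of this constant-coefficient system are $0,0,\pm a,\pm b$. The group $\{-a,-b\}$ is separated from the others, so its spectral subspace is analytic in $\varepsilon^2$, even if $a=b$.

This subspace is parametrized by $W=F'(0)$ and $\tau_0=\tau(0)$. At $\varepsilon=0$ we have $F=-(W/a)e^{-a\xi}$, and $\tau'(0)$ follows by integrating the second equation against $e^{-b\xi}$. Thus
$$F(0)=-\frac Wa,\qquad F''(0)=-aW,\qquad\lambda\tau'(0)=-\lambda b\tau_0+\frac W{\kappa a(a+b)},\tag{15}$$
each with error $O(\varepsilon^2)(|W|+|\tau_0|)$. Reflection gives the corresponding solutions at the plate. Each boundary layer is exponentially small at the opposite end.

*Boundary conditions.* Write the solution of Lemma 1 as a sum of the three parts. Put $A=-V'(d)$, $u=V'(0)$ and $M=|A|+|W|+|\tau_0|$.

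At the plate, the condition $v'=0$ makes the boundary-layer slope, measured away from the plate, equal to $-A$. The condition $\vartheta=0$ makes its temperature amplitude $O(|V(d)|/\varepsilon)$. Both statements hold up to exponentially small multiples of $M$. Then $v=0$ and (15) give $V(d)=-\varepsilon A/a+O(\varepsilon^3M)$. Consequently
$$V(0)=A\left(\frac{\sin md}m-\frac\varepsilon a\cos md\right)+O(\varepsilon^3M),\qquad u=-A\cos md+O(\varepsilon M).$$
At the interface the three conditions give
$$W=U-u+O(\varepsilon^2M),\qquad V(0)=\frac{\varepsilon W}a+O(\varepsilon^3M),\qquad\tau_0=\varepsilon\Theta+\frac W{\lambda\hat sa}+O(\varepsilon^2M).$$
Equating the two expressions for $V(0)$ yields
$$A\left(a\,\frac{\sin md}m-2\varepsilon\cos md\right)=\varepsilon U+O(\varepsilon^2M).\tag{16}$$

In case (i) the bracket has a nonzero limit. In case (ii),
$$m^2-m_r^2=\frac{2i\varepsilon\zeta(k^2+m_r^2)}{\omega_r}+o(\varepsilon),\qquad\text{so}\qquad\frac{a\tan md}{\varepsilon m}\to-e^{-i\pi/4}\frac\zeta\gamma .$$
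Since $|2+e^{-i\pi/4}\zeta/\gamma|\ge\sqrt2$, the bracket has modulus at least $\varepsilon$ in both cases when $\varepsilon$ is small. It follows that $M=O(|U|+\varepsilon|\Theta|)$ and $u=\varphi U+o(1)(|U|+\varepsilon|\Theta|)$.

Finally, use (15) together with
$$\frac b{a\hat s}-\frac1{\kappa a(a+b)}=\frac b{(a+b)\hat s}=\frac{1-p}{\hat s}.$$
With errors $O(\varepsilon M)$, we obtain
$$-\varepsilon\eta v''(0)=\eta a(U-u),\qquad-\varepsilon^2\lambda\vartheta'(0)=\lambda b\,\varepsilon\Theta+\frac{(1-p)U+pu}{\hat s}.$$
Comparison with (6) proves (14). All estimates are uniform for $\zeta$ in compact subsets of the right half-plane. ∎

## 4 Results for heating from above

Put $f_j=\rho_j\sqrt{\nu_j}/P$, so that $f_1+f_2=1$. When Lemma 4 applies in both layers, $C_j=O(\varepsilon^2)$, and (9) gives
$$\frac{\varepsilon^2\mathcal D}{PE}\to\hat s_0(1-f_1\varphi_1-f_2\varphi_2)+\frac{Sk_0^2}{\hat s_0}\left(\delta+p_1\varphi_1-p_2\varphi_2\right).\tag{17}$$

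### 4.1 Monotonic growth: proof of Theorem 2

If $Pr_2>Pr_1$, then $\delta<0$. For real $\hat s_0>0$, the right side of (17) is $\hat s_0+Sk^2\delta/\hat s_0$. This changes sign, so $\mathcal D$ has a positive real zero for all large $Q$.

Suppose instead that $\Gamma_1>\Gamma_2$. Since $\kappa_j^3R_j=gQk^2\Gamma_j$, Lemma 3(a) gives, at $s=0$,
$$\frac{C_j}{\kappa_j}\sim\tfrac12\left(gQk^2\Gamma_j\right)^{-1/3}\qquad(Q\to\infty).$$
The second term of (9) is therefore negative and of order $Q^{2/3}$, whereas the first is $O(Q^{1/3})$. Hence $\mathcal D(0)<0$ for large $Q$.

Fix such a $Q$ and a real $s_*>cQ^2$. By Lemma 2, $\mathcal D(s_*)$ does not vanish as the flux is lowered from $Q$ to zero. At zero flux it is positive by Lemma 1. Thus $\mathcal D(s_*)>0$ at flux $Q$, and there is a zero in $(0,s_*)$. ∎

### 4.2 Growing internal waves: proof of Theorem 1

By Theorem 2 we may assume $\delta\ge0$. Take $\hat s=i\omega+\varepsilon\zeta$, where $\omega$ is an internal-wave frequency of layer $j$ at wavenumber $k_0$. From now on $m_j=r_j\pi/d_j$ denotes the vertical wavenumber chosen in layer $j$, and $\omega_j(k)$ the corresponding frequency. Put
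$$\Lambda=\frac{Sk_0^2}{\omega^2}=\frac{S(k_0^2+m_j^2)}{n_j^2}.$$
If $\Lambda\delta\ne1$, the limit (17) is a nonzero constant multiple of
$$G(\zeta)=\alpha_1\varphi_1+\alpha_2\varphi_2-1,\qquad\alpha_1=\frac{f_1+\Lambda p_1}{1-\Lambda\delta},\qquad\alpha_2=\frac{f_2-\Lambda p_2}{1-\Lambda\delta}.\tag{18}$$
Note that $\alpha_1+\alpha_2=1$.

The function $G$ is analytic for $\operatorname{Re}\zeta>0$ and tends to $-1$ at infinity. By Hurwitz's theorem, a zero $\zeta_*$ in this half-plane gives a zero of $\mathcal D$ for every sufficiently large $Q$, with
$$s=i\omega Q^{1/2}+\zeta_*Q^{1/4}+o(Q^{1/4}).\tag{19}$$
It therefore suffices to find $\zeta_*$.

The quantities $\omega_j^{-2}=n_j^{-2}(1+m_j^2k^{-2})$ are affine functions of $k^{-2}$. Their intercepts differ because $n_1\ne n_2$. A branch of layer 1 and a branch of layer 2 thus cross at most once, and transversally, at
$$(n_2^2-n_1^2)k_0^2=n_1^2m_2^2-n_2^2m_1^2.\tag{20}$$

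*Condition (A).* Take one of $r_1,r_2$ equal to $1$ and the other large, according to the sign of $n_2-n_1$. Then (20) gives crossings with arbitrarily large $\Lambda$. As $\Lambda\to\infty$,
$$|\alpha_1|+|\alpha_2|\to\frac{p_1+p_2}{p_2-p_1},$$
where the limit is infinite if $\delta=0$. Condition (A) says that $p_2/p_1<(\sqrt5+1)/(\sqrt5-1)$, which means that this limit exceeds $\sqrt5$. Fix a crossing with $\Lambda\delta\neq1$ and
$$|\alpha_1|+|\alpha_2|>\sqrt5.\tag{21}$$

Detune the waves by taking $k=k_0+\varepsilon k_1$ with $k_1$ real. Lemma 4(ii) applies in layer $j$ with $\zeta_j=\zeta-ik_1\omega_j'(k_0)$. Both $\zeta_j$ have real part $t=\operatorname{Re}\zeta$. By transversality, their imaginary parts can be prescribed independently through $\operatorname{Im}\zeta$ and $k_1$. By (13),
$$e^{-i\pi/4}\varphi_j=\frac1{\sqrt2+i\sqrt2+\zeta_j/\gamma_j}=\varrho_j(t)\,(1+w_j),\qquad\varrho_j(t)=\frac1{2(\sqrt2+t/\gamma_j)}.$$
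Here $w_j$ runs over the unit circle, except the point $-1$, as $\operatorname{Im}\zeta_j$ varies. The equation $G=0$ becomes
$$\sum_j\alpha_j\varrho_j(t)\,w_j=h(t),\qquad h(t):=e^{-i\pi/4}-\sum_j\alpha_j\varrho_j(t).\tag{22}$$

Let $J(t)=\sum_j|\alpha_j|\varrho_j(t)-|h(t)|$. Using $\alpha_1+\alpha_2=1$ and (21), we find
$$J(0)=\frac{|\alpha_1|+|\alpha_2|-\sqrt5}{2\sqrt2}>0,\qquad J(\infty)=-1 .$$
Choose $t>0$ with $J(t)=0$, and put $w_j=\operatorname{sgn}(\alpha_j)\,h(t)/|h(t)|$. Neither $\alpha_j$ is zero, by (21). Since $h(t)$ is not real, $w_j\ne-1$. These values solve (22) and determine the required $k_1$ and $\zeta_*$.

*Condition (B).* If $\delta=0$ then (A) holds, so let $\delta>0$. Choose $j$ with $n_j^2d_j^2>\pi^2S\delta$, and take $r_j=1$. As $k_0$ increases from zero, $\Lambda$ passes through $1/\delta$. There $\alpha_1\to+\infty$ on one side, and $\alpha_2=1-\alpha_1\to+\infty$ on the other.

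Hence $\alpha_j>2$ on an interval of $k_0$. Choose $k=k_0$ in this interval, avoiding the countably many crossings (20). The other layer then has $\varphi=0$, and $G$ vanishes at
$$\zeta_*=\gamma_je^{i\pi/4}(\alpha_j-2),\tag{23}$$
which has positive real part. ∎

Equation (23) has a simple interpretation. The interface moves at $\alpha_j$ times the slip velocity of the wave. When $\alpha_j>1$ it feeds the wave, and when $\alpha_j>2$ the gain exceeds the loss at the plate. Coupling two waves relaxes this requirement to (21), that is, to $\max_j\alpha_j>(1+\sqrt5)/2$.

The constant in (A) is optimal for this mechanism in thin layers. Suppose the inequality in (A) is strictly reversed and both layers are thin enough. Then every internal wave has $\Lambda$ so large that $|\alpha_1|+|\alpha_2|<\sqrt5$. Each $e^{-i\pi/4}\varphi_j$ lies in the closed disc with center and radius $1/(2\sqrt2)$, so the triangle inequality excludes $G=0$.

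### 4.3 Oscillatory onset: proof of Theorem 3

First let $d_1=d_2$ and $s=0$. Lemma 3(b) gives $C_1\ge\min(1,R_2/R_1)\,C_2>0$. By (5), for all $k$ and $Q$,
$$\frac{C_1/\kappa_1}{C_2/\kappa_2}\ge\min\left(\frac{\kappa_2}{\kappa_1},\ \frac{\beta_2\lambda_1\nu_1}{\beta_1\lambda_2\nu_2}\right)>1 .$$
By Lemma 3(c), the left side remains above $1$ for $d_1/d_2$ in an interval about $1$, uniformly in $k$, $Q$ and the total depth. The last inequality in (5) then gives $\rho_1\beta_1C_1>\rho_2\beta_2C_2$. Every factor in (9) is positive, so $\mathcal D(0)>0$.

Let $Q_c$ be the infimum of the fluxes admitting a mode with $\operatorname{Re}s\ge0$. It is finite by Theorem 1 and positive by Lemma 2. For bounded $Q$, Lemma 2 also confines $(k,s)$ to a compact set on which $k$ is bounded away from zero. The infimum is therefore attained, by continuity of $\mathcal D$.

A zero with $\operatorname{Re}s>0$ at $Q_c$ would persist to smaller $Q$ by Hurwitz's theorem. Hence $\operatorname{Re}s=0$, and $s\ne0$ because $\mathcal D(0)>0$. ∎

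### 4.4 Choice of liquids

Table 1 applies the criteria to the pairs of [2]. We use the properties tabulated there, with $1\ \text{cS}=10^{-6}\ \text{m}^2\,\text{s}^{-1}$. The specific heat of the 5 cS oil is not listed, so we bracket it by those of the 2 cS and 10 cS oils. Only the sign of $\sigma_T$ is needed.

*Table 1. Criteria giving instability from above for all depths $d_1,d_2>0$.*

| Lower liquid | Upper liquid | $Pr_1$ | $Pr_2$ | Criterion |
|---|---|---|---|---|
| HT-135 | 2 cS oil | 23.8 | 27.5 | $Pr_2>Pr_1$ |
| HT-135 | 5 cS oil | 23.8 | 59–67 | $Pr_2>Pr_1$ |
| HT-135 | 10 cS oil | 23.8 | 105 | $Pr_2>Pr_1$ |
| HT-70 | 5 cS oil | 11.5 | 59–67 | $Pr_2>Pr_1$ |
| Acetonitrile | n-hexane | 4.4 | 5.7 | $Pr_2>Pr_1$ |
| HT-70 | Water | 11.5 | 6.1 | $\Gamma_1/\Gamma_2\approx5.8$ |
| HT-100 | 0.65 cS oil | 19.6 | 9.5 | (A), with $n_1^2/n_2^2\approx1.18$ |

The last pair also satisfies the three inequalities (5), by factors of about $1.68$, $1.05$ and $1.14$. For nearly equal depths its onset from above is therefore oscillatory in the present model. The model omits the partial miscibility reported for this pair in [2].

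Equations (9) and (11) also give explicit fluxes for deep layers. For HT-70 and water, take $\sigma_T=4.1\times10^{-5}\ \text{N}\,\text{m}^{-1}\text{K}^{-1}$ from [2], $k=700\ \text{m}^{-1}$ and $Q=484\ \text{W}\,\text{m}^{-2}$. Then $R_1^{1/3}\approx24.3k^2$ and $R_2^{1/3}\approx4.0k^2$. With the half-line values (11), the two terms of $\mathcal D(0)$ are about $4.35\times10^3$ and $-4.9\times10^3$ in SI units. By the argument of Section 4.1, this flux is destabilizing once both layers are deep enough, whatever their ratio. It corresponds to about 7 K/mm in the lower liquid.

## 5 Conclusion

The instability from above, observed in [2] at selected depth ratios, exists in the model at every depth ratio and total depth for each pair of liquids considered there. For any pair with $n_1\ne n_2$, it exists at every depth ratio when the total depth satisfies (4). For an open set of systems, its onset is necessarily oscillatory.

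These results concern linear stability with a flat interface. The theorems do not estimate the threshold, which for unfavorable depths may lie outside the range of validity of the Boussinesq model. We have not settled all systems with $n_1=n_2$, nor thin layers that violate both (A) and (B) and have $\Gamma_1\le\Gamma_2$.
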